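\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\link}{link}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Finding shedding vertices by counting connected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodroofe proved that a graph is vertex decomposable if each of its chordless
cycles is a triangle or a pentagon. We give a short, self-contained proof.
Choose a chordless path on three vertices with as many connected sets as
possible outside its closed neighborhood. A direct count shows that its middle
vertex is a shedding vertex. The same count proves the known theorems on
simplicial and avoidable paths, without induction on the graph.
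\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. The independent sets of $G$ form a
simplicial complex $I(G)$, the \emph{independence complex}, whose
Stanley-Reisner ideal is the edge ideal of $G$. We call $G$ vertex
decomposable, shellable, or sequentially Cohen-Macaulay when $I(G)$ has the
property in question.

Chordal graphs have all three properties
\cite{DE,FVT,VTV,Woodroofe}, while the only cycles with any of them are $C_3$
and $C_5$ \cite[Proposition 4.1]{FVT}. Woodroofe showed that excluding the
remaining cycles is enough:

\begin{thm}[Main Theorem; Woodroofe {\cite[Theorem 1]{Woodroofe}}]\label{thm:main}
Suppose that every chordless cycle of $G$ has length $3$ or $5$. Then $G$ is
vertex decomposable, and therefore also shellable and sequentially
Cohen-Macaulay.
\end{thm}

The difficulty is to find a shedding vertex. The proof in \cite{Woodroofe}
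obtains one from two outside results: Dirac's theorem on simplicial vertices
\cite{Dirac}, and the theorem of Chv\'atal, Rusu, and Sritharan on simplicial
paths \cite{CRS}. Both were later generalized by Bonamy, Defrain, Hatzel, and
Thiebaut \cite{BDHT}. The shortest proof of this generalization that we know is
due to Gurvich, Krnc, Milani\v{c}, and Vyalyi \cite[Section 5.1]{GKMVbeyond}.
It combines a minimal counterexample with an extremal choice of a connected set.

In this paper we specify a shedding vertex directly, by maximizing one integer,
and verify the choice with one count. Section~\ref{sec:vd} recalls the
definition of vertex decomposability. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main} from that definition alone. In Section~\ref{sec:app} we
recall the consequence for obstructions to shellability, and apply the count to
longer paths. Section~\ref{sec:comment} compares the argument with earlier ones
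and identifies the ideas that it borrows from them.

\subsection{Paths, neighborhoods, and connected sets}

A path or cycle is \emph{chordless} if it is an induced subgraph, and a
\emph{$k$-path} is a path on $k$ vertices. We write $N[v]$ for the set
consisting of $v$ and its neighbors, and $N[P]$ for the union of the sets $N[v]$
over the vertices $v$ of a path $P$. A set of vertices is \emph{connected} if it
is nonempty and induces a connected subgraph. It \emph{touches} $v$ if it
contains a neighbor of $v$.

\section{Vertex decomposability and shedding vertices}\label{sec:vd}

A vertex $v$ of a simplicial complex $\Delta$ is a \emph{shedding vertex} if no
facet of the deletion $\Delta\setminus v$ belongs to $\link_\Delta v$. The
\emph{vertex decomposable} complexes \cite{PB,BW} are defined recursively. They
are the simplices (including $\{\emptyset\}$), and the complexes $\Delta$ having
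a shedding vertex $v$ for which $\Delta\setminus v$ and $\link_\Delta v$ are
vertex decomposable. Every vertex decomposable complex is shellable
\cite[Section 11]{BW}, and every shellable complex is sequentially
Cohen-Macaulay \cite[Chapter III.2]{Stanley}.

For $\Delta=I(G)$, the deletion is $I(G\setminus v)$ and the link is
$I(G\setminus N[v])$. The definition thus has the following standard
consequence.

\begin{lem}\label{lem:witness}
If $v$ is not a shedding vertex, then there is an independent set $S$, disjoint
from $N[v]$, which touches every neighbor of $v$.
\end{lem}

\begin{proof}
Take a facet $S$ of $I(G\setminus v)$ that belongs to $I(G\setminus N[v])$.
A neighbor of $v$ not touched by $S$ could be added to $S$, contrary to
maximality.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

For a path $P$ in $G$, let
\[
\F(P)=\{X\subseteq V\setminus N[P] \,:\, X\text{ is connected}\}.
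\]

\begin{lem}\label{lem:main}
Suppose that every chordless cycle of $G$ has length $3$ or $5$. If $P=b,c,d$
maximizes $|\F(P)|$ among the chordless $3$-paths of $G$, then $c$ is a shedding
vertex.
\end{lem}

\begin{proof}
Suppose not, and take $S$ as in Lemma~\ref{lem:witness} for $v=c$. Let
$a,e\in S$ be neighbors of $b,d$, respectively. Neither $ad$ nor $be$ is an
edge, since either would give a chordless $4$-cycle. In particular $a\neq e$.
As $S$ is independent and avoids $N[c]$, the path $a,b,c,d,e$ is chordless.

No $X\in\F(P)$ touches both $a$ and $e$. Otherwise, a shortest path from $a$ to
$e$ with interior in $X$ would form with $P$ a chordless cycle of length at
least $6$.

Say that $m_a$ members of $\F(P)$ touch $a$, and $m_e$ touch $e$. By symmetry we
may assume $m_a\geq m_e$. Consider the chordless $3$-path $Q=c,d,e$. Since
$a\notin N[Q]$ and $N[Q]\subseteq N[P]\cup N[e]$, the family $\F(Q)$ contains
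\begin{enumerate}
\item the $|\F(P)|-m_e$ members of $\F(P)$ that do not touch $e$;
\item the $m_a$ sets $X\cup\{a\}$, where $X\in\F(P)$ touches $a$ (and so does
not touch $e$);
\item the set $\{a\}$.
\end{enumerate}
These sets are distinct, because the members of $\F(P)$ are nonempty and do not
contain $a$. Hence
\[
|\F(Q)|\;\geq\;|\F(P)|-m_e+m_a+1\;>\;|\F(P)|,
\]
contradicting the choice of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ has no edges, then $I(G)$ is a simplex. Otherwise $G$ has a shedding
vertex $v$. Indeed, Lemma~\ref{lem:main} provides one if $G$ has a chordless
$3$-path, and if there is no such path, then Lemma~\ref{lem:witness} shows that
either end of any edge will do. The graphs $G\setminus v$ and $G\setminus N[v]$
inherit the hypothesis, so they are vertex decomposable by induction on $|V|$.
Hence so is $G$.
\end{proof}

\section{Applications}\label{sec:app}

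The results in this section are known, and are not needed for the proof above.

\subsection{Obstructions}

A non-shellable complex is an \emph{obstruction to shellability} if its proper
induced subcomplexes are all shellable. Wachs \cite{Wachs} asked which flag
complexes, that is, which independence complexes, are obstructions. As Woodroofe
observed, Theorem~\ref{thm:main} gives the answer.

\begin{cor}[Woodroofe \cite{Woodroofe}]
The complex $I(G)$ is an obstruction to shellability if and only if $G$ is a
cycle of length other than $3$ or $5$.
\end{cor}

\begin{proof}
Such a cycle is not shellable \cite[Proposition 4.1]{FVT}. By
Theorem~\ref{thm:main}, its proper induced subgraphs are shellable, and every
non-shellable graph contains such a cycle as an induced subgraph.
\end{proof}

\subsection{Avoidable paths}

An \emph{extension} of a chordless path $P=v_1,\dots,v_k$ is a chordless path
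$a,v_1,\dots,v_k,e$. The path $P$ is \emph{simplicial} if it has no extension,
and \emph{avoidable} \cite{BCGMS} if each of its extensions lies in a chordless
cycle. The two $k$-paths obtained by deleting an end of a chordless
$(k+1)$-path are \emph{shifts} of each other.

\begin{prop}\label{prop:shift}
In any graph, a chordless path $P$ that is not avoidable has a shift $Q$ with
$|\F(Q)|>|\F(P)|$.
\end{prop}

\begin{proof}
Let $a,v_1,\dots,v_k,e$ be an extension of $P$ that lies in no chordless cycle.
Then no member of $\F(P)$ touches both $a$ and $e$. Define $m_a$ and $m_e$ as in
the proof of Lemma~\ref{lem:main}, and reverse the path if necessary so that
$m_a\geq m_e$. The shift $Q=v_2,\dots,v_k,e$ satisfies $a\notin N[Q]$ and
$N[Q]\subseteq N[P]\cup N[e]$. So $\F(Q)$ contains the sets (1)--(3) listed in
that proof, and $|\F(Q)|>|\F(P)|$.
\end{proof}

Since $|\F(P)|$ is bounded, we recover the main theorem of \cite{BDHT}, together
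with its strengthening in \cite{GKMVshift}:

\begin{cor}
Every chordless $k$-path can be carried to an avoidable $k$-path by a sequence
of shifts.
\end{cor}

If $G$ has no chordless cycle of length greater than $k+2$, then avoidable
$k$-paths are simplicial. Thus the existence theorems for simplicial vertices
\cite{Dirac} and simplicial paths \cite{CRS} follow as well.

\section{A comment on earlier proofs}\label{sec:comment}

Several ingredients of Lemma~\ref{lem:main} come from earlier work. The first
paragraph of its proof is the argument of \cite[Lemma 16]{Woodroofe}. Shifting a
path away from a vertex $a$, so that a connected set can absorb $a$, is a step in
\cite{BDHT,GKMVshift,GKMVbeyond}. Choosing a subgraph so as to optimize the
components that remain is a classical technique, familiar from Tutte's work on
non-separating cycles \cite{Tutte}. A lexicographic form of it is used for
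non-induced paths in \cite{GKMVnon}.

What appears to be new is the count of \emph{all} connected sets. The earlier
arguments follow one connected set $U$ at a time. This gives no progress when
$U$ touches neither end of an extension, so they need an induction on the graph
in addition to the one that proves Theorem~\ref{thm:main}. In \cite{BDHT} it is
a double induction using both deletion of neighborhoods and contraction of
edges. In \cite[Section 5.1]{GKMVbeyond} one chooses $U$ extremally, finds an
avoidable path in $G\setminus N[U]$ by minimality of the counterexample, and
proves that this path remains avoidable in $G$.

Counting all connected sets at once makes these steps unnecessary. In the better
of the two directions, the sets that absorb $a$ make up for those lost to $e$,
and the singleton $\{a\}$ makes the gain strict. The shedding vertex is thereby
found in $G$ itself, with no smaller graph to pass to and nothing to lift back.

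\end{document}
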